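\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\soc}{soc}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\bD}{\overline{\Delta}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
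\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}
\numberwithin{equation}{section}

\title{Self-adjoint Hopf categories in positive characteristic and a categorical Dieudonn\'e theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Gal and E.~Gal asked what becomes of Zelevinsky's decomposition theorem for symmetric self-adjoint Hopf categories, in particular for non-semisimple ones in characteristic $p$. We describe the simple objects of any such category by a Steinberg tensor product formula. We then classify all such categories whose Frobenius functor behaves like that of vector spaces; for $p=2$ these are all the Frobenius exact ones. They correspond bijectively to \emph{Dieudonn\'e categories}, which are towers of categories linear over the Witt vectors, with a Frobenius and a Verschiebung. As an application we prove a modular decomposition theorem. Its factors are indexed by binary words. Two of them are the modular representations of the symmetric groups and the strict polynomial functors, and the latter is the only factor of finite global dimension in every degree.
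\end{abstract}

\tableofcontents

\section{Introduction}

A theorem of Zelevinsky \cite{Zel} says that a positive self-adjoint Hopf algebra is a tensor product of copies of the ring $\Lambda$ of symmetric functions, one for each primitive basis element. In \cite{GG} A.~Gal and E.~Gal lifted these algebras to the notion of a symmetric self-adjoint Hopf (SSH) category. This is a graded symmetric monoidal category whose comultiplication is adjoint to its multiplication, and whose Hopf axiom is a Beck--Chevalley condition. They work with semisimple categories in characteristic $0$ and conjecture that these decompose into copies of the category $\PP$ of polynomial functors. They also ask for an analog of the decomposition theorem without semisimplicity. The case they single out is $\PP$ in characteristic $p$, where Zelevinsky's positivity axiom already fails for the Grothendieck group. This question is the subject of the present article.

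We fix an algebraically closed field $\kk$ of characteristic $p$ and allow each graded piece to be the category of modules over a finite dimensional algebra. One part of Zelevinsky's theory survives with no further assumption. By Theorem~\ref{th:steinberg}, the simple objects are tensor products indexed by functions from the simple primitive objects to $p$-regular partitions. For $\PP$ this is Steinberg's tensor product theorem.

The category itself is not determined by its primitive objects, or by its Grothendieck ring. To classify it we impose a condition on the action of $S_p$ on $p$-th tensor powers, and call the categories satisfying it \emph{ordinary} (Definition~\ref{def:ordinary}). For $p=2$ the condition says only that the Frobenius functor $\Fr$ is exact. Both $\PP$ and $\bigoplus_n\Rep(S_n)$ are ordinary. Our main result, Theorem~\ref{th:main}, is a bijection
\[
\{\text{ordinary SSH categories}\}/\!\simeq\quad\longleftrightarrow\quad\{\text{Dieudonn\'e categories}\}/\!\simeq ,
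\]
with explicit constructions in both directions. A Dieudonn\'e category is a sequence of additive categories $\DDD_n$, linear over the Witt vectors $W(\kk)$, together with functors $\sV:\DDD_{pn}\to\DDD_n$ and transfer maps $\sF$ such that $\sF\sV=\sV\sF=p$. It carries no monoidal structure. The quotient of $\DDD_n$ by the image of $\sF$ describes the primitive objects of degree $n$. The Witt vectors really occur: every $W(\kk)$-algebra of finite length can be recovered, up to Morita equivalence, from a suitable $\kk$-linear SSH category.

In \S\ref{sec:zel} we deduce the decomposition theorem. If $\CCC$ is ordinary, its primitive objects are semisimple and $\Fr$ is full on them, then $\CCC$ is in a unique way a tensor product of regraded categories $\PP_\varepsilon$, where $\varepsilon$ is a finite or infinite word in $\{0,1\}$. The empty word gives $\bigoplus_n\Rep(S_n)$ and the word $000\ldots$ gives $\PP$. The infinite words give continuum many inequivalent categories with the same based Grothendieck ring as $\PP$. All the factors equal $\PP$, as in Zelevinsky's statement, exactly when the Cartan matrices of $\CCC$ are invertible over $\mathbb Z$.

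The closest earlier results concern rigid categories. These are Deligne's theorem \cite{Del} and its extensions to characteristic $p$ by Coulembier \cite{CouTann} and by Coulembier, Etingof and Ostrik \cite{CEO}, from which we take the Frobenius functor and the idea of requiring it to be exact. They do not apply here, since an SSH category has no nonzero dualizable objects of positive degree, and $\bigoplus_n\Rep(S_n)$ has no faithful exact symmetric monoidal functor to $\Vect$. We construct instead fibre functors defined up to a given degree (Theorem~\ref{th:typical}). The Hopf structure allows one to add morphisms between them, and this produces the categories $\DDD_n$. We use Schoeller's Dieudonn\'e theory for graded Hopf algebras \cite{Sch} and a variant of Goerss's description of their pairings \cite{Goe}. Touz\'e \cite{TouExp} applied Schoeller's theory to classify exponential functors inside a given functor category. Here exponential objects serve to classify the ambient category. The proof of Theorem~\ref{th:steinberg} follows the pattern of modular Harish-Chandra theory \cite{GHM}; see \cite{Kuhn} for a functorial approach to Steinberg's theorem.

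\subsection*{Generalization and open questions}
Not every SSH category is ordinary, and for the others we prove only Theorem~\ref{th:steinberg}. Example~\ref{ex:wild} attaches an SSH category to any representation of $S_n$ which is projective on the proper Young subgroups. For odd $p$ the natural next case consists of the categories modelled on super vector spaces or on the Verlinde category. The braided version proposed in \cite{GG} is also not treated here.

\section{Notations}
\begin{itemize}
\item $\kk$ is an algebraically closed field of characteristic $p>0$, $W$ is its ring of Witt vectors, and $\sigma$ is the Frobenius automorphism of $W$.
\item A \emph{finite category} is the category of finite dimensional modules over a finite dimensional $\kk$-algebra. We write $\boxtimes$ for the Deligne tensor product. Its simple, indecomposable projective and indecomposable injective objects are external products of such objects.
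\item $\Gamma^dF$ and $S^dF$ are the invariants and coinvariants of $S_d$ on $F^{\otimes d}$, and $S(F)=\bigoplus_dS^dF$.
\item $M^\lambda=\kk[S_d/S_\lambda]$. We call any direct summand of a sum of modules $M^\lambda$ a \emph{Young module}.
\item $\PP=\bigoplus\PP_d$ is the category of strict polynomial functors, $I$ is the identity functor and $I^{(r)}$ is its $r$-th Frobenius twist. We use the following facts from \cite{FS,Green}. The products $\Gamma^\lambda$ are projective generators and the products $S^\lambda$ are injective cogenerators. We have $\Hom(\Gamma^\lambda,\Gamma^\mu)=\Hom_{S_d}(M^\mu,M^\lambda)$ and $K(\PP)=\Lambda$. Each $\PP_d$ has finite global dimension, since Schur algebras are quasi-hereditary.
\end{itemize}

\section{Symmetric self-adjoint Hopf categories}

\subsection{The non-semisimple definition}

\begin{Definition}\label{def:ssh}
An \emph{SSH category} is a $\kk$-linear graded symmetric monoidal category $\CCC=\bigoplus_{n\ge0}\CCC_n$, with $\CCC_n$ finite, $\CCC_0=\Vect$ and biexact tensor product, such that:
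\begin{enumerate}
\item the right adjoint $\Delta$ of the multiplication $m:\CCC\boxtimes\CCC\to\CCC$ is isomorphic to its left adjoint;
\item the canonical morphism $\Delta F\otimes\Delta G\to\Delta(F\otimes G)$ is invertible.
\end{enumerate}
An equivalence of SSH categories is a graded linear symmetric monoidal equivalence.
\end{Definition}

Condition 2 is the Beck--Chevalley condition for the Hopf square of \cite{GG}. Condition 1 is automatic for semisimple categories. The basic examples are $\PP$, with $\Delta F(U,U')=F(U\oplus U')$, and $\bigoplus_n\Rep(S_n)$, with induction and restriction.

Let $\bD$ be the sum of the components of $\Delta$ in which both degrees are positive. An object of $\CCC_n$, $n>0$, is \emph{primitive} if $\bD$ kills it. Since $\Delta$ is exact, these objects form a Serre subcategory $\Prim_n$. We write $\pr F$ for the largest primitive subobject of $F$. By a \emph{product} we mean an object $F\otimes G$ with $F,G$ of positive degree. By adjunction there are no nonzero morphisms, in either direction, between a product and a primitive object. The simple primitive objects of $\PP$ are the $I^{(r)}$.

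\begin{Remark}\label{rem:inj}
Both $m$ and $\Delta$ preserve injectives, and $\CCC$ is determined by its monoidal category of injectives. Conversely, let $\AAA$ be a graded symmetric monoidal $\kk$-linear category which is additive, idempotent complete and Hom-finite, with $\AAA_0=\Vect$ and finitely many indecomposables in each degree. If its multiplication has a two-sided adjoint satisfying condition 2, then $\AAA$ is the category of injectives of an SSH category. Indeed the functors and both adjunctions extend by left exactness, and the extended functors are exact because they are biadjoint.
\end{Remark}

\subsection{Basic properties}
The adjunction $m\dashv\Delta$ is monoidal. We need the same for the other adjunction; compare the rectification theorem for Mackey 2-functors in \cite{BD}. The projections $\Delta F\to F\boxtimes\one$ and $\Delta G\to\one\boxtimes G$ are monoidal. Their tensor product is a monoidal transformation $\epsilon:\Delta m\to\Id$.

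\begin{Lemma}\label{lem:counit}
$\epsilon$ is the counit of an adjunction $\Delta\dashv m$.
\end{Lemma}

\begin{proof}
Let $\Delta^l$ be the left adjoint of $m$. It is strong monoidal, because the left and right Beck--Chevalley conditions are equivalent \cite[Appendix B]{GG}. The mate $\nu:\Delta\to\Delta^l$ of $\epsilon$ is monoidal, and we must show that it is invertible. This is clear in bidegrees $(n,0)$ and $(0,n)$. By induction on $n$, it is invertible on products of degree $n$.

For any $F\in\CCC_n$ the counit $m\bD F\to F$ has primitive cokernel, and $m\bD F$ is a quotient of a sum of products. So there is a complex $T_1\to T_0\to F\to0$ in which the $T_i$ are sums of products and the homology at $T_0$ and $F$ is primitive. In positive bidegrees both $\Delta$ and $\Delta^l$ are exact and kill primitive objects. Hence $\nu_F$ is invertible.
\end{proof}

\subsection{Simple objects}
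For a $p$-regular partition $\lambda$ of $d$, choose a corresponding primitive idempotent $e_\lambda\in\kk S_d$. Since $\kk S_d$ is a symmetric algebra, there is a nonzero $z_\lambda\in e_\lambda\soc(\kk S_d)e_\lambda$. Denote by $D^\lambda(X)$ the image of $z_\lambda$ acting on $X^{\otimes d}$.

\begin{Theorem}\label{th:steinberg}
Let $\CCC$ be any SSH category. The objects
\[
\bigotimes_X D^{\lambda(X)}(X),
\]
where $\lambda$ runs over the finitely supported functions from isomorphism classes of simple primitive objects to $p$-regular partitions, form a complete and irredundant list of the simple objects of $\CCC$.
\end{Theorem}

\begin{proof}
Let $T=X_1\otimes\dots\otimes X_r$ and $T'=Y_1\otimes\dots\otimes Y_s$ with all factors simple and primitive. For the iterated comultiplication the Hopf axiom gives
\begin{equation}\label{eq:mackey}
\Delta^{(r)}T'=\bigoplus_{f:[s]\to[r]}\ \Big(\bigotimes_{f(j)=1}Y_j\Big)\boxtimes\dots\boxtimes\Big(\bigotimes_{f(j)=r}Y_j\Big).
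\end{equation}
Only bijections $f$ contribute to $\Hom(T,T')=\Hom(X_1\boxtimes\dots\boxtimes X_r,\Delta^{(r)}T')$. So this space vanishes unless $T$ and $T'$ have the same factors, and $\End(T)=\kk G$, where $G$ is the product of the symmetric groups permuting equal factors. By \eqref{eq:mackey} the component of $\Delta^{(r)}T$ of multidegree $(\deg X_i)_i$ is semisimple. Hence $\Hom(T,-)$ is exact on subquotients of $T$.

Let $L$ be simple of positive degree. Take $r$ maximal such that $\Delta^{(r)}L$ has a nonzero component with all degrees positive. The composition factors of this component are external products of primitive objects. The two adjunctions then exhibit $L$ as a quotient of some $T$ and as a subobject of some $T'$. Any such $T$ and $T'$ have the same factors. We say that $L$ has \emph{support} $T$.

Now let $e\in\kk G$ be a tensor product of idempotents $e_\lambda$, and let $z$ be the product of the corresponding $z_\lambda$. The image $zT$ is one of the objects in the theorem. By exactness $\Hom(T,zT)=z\kk G$, which is a simple module. So exactly one composition factor of $zT$ is not killed by $\Hom(T,-)$. But every simple subobject and every simple quotient of $zT$ has support $T$, and so is not killed. Therefore $zT$ is simple. Different partitions give different modules $z\kk G$.

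Finally, a simple object $L$ with support $T$ is a quotient of some $eT$. If $L\not\cong zT$, then $eT$ surjects onto $L\oplus zT$. Then $e\kk G$ surjects onto a sum of two nonzero modules, which is impossible.
\end{proof}

\begin{Remark}
This proof is valid in characteristic $0$. If $\CCC$ is moreover semisimple, it shows that $\CCC$ is the additive idempotent completion of the free linear symmetric monoidal category on its simple primitive objects. This is the decomposition conjectured in \cite{GG}.
\end{Remark}

\section{The Frobenius functor and the category \texorpdfstring{$\PP$}{P}}

\subsection{Ordinary categories}
Let $\Fr F$ be the image of $\Gamma^pF\to S^pF$. This is the functor $\Fr_+$ of \cite{CouTann}. It is additive, raises scalars to the $p$-th power, and commutes with exact symmetric monoidal functors. Applying this to $\Delta$, we see that it preserves primitive objects. On $\PP$ it is the usual Frobenius twist.

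\begin{Definition}\label{def:ordinary}
An SSH category $\CCC$ is \emph{ordinary} if
\begin{enumerate}
\item $\Fr$ is exact, and
\item for every $F\in\CCC$ and every exact linear functor $E:\CCC\to\Vect$, the $\kk S_p$-module $E(F^{\otimes p})$ is the sum of a module with trivial action and a projective module.
\end{enumerate}
\end{Definition}

In this case $E(\Fr F)$ is the Tate cohomology group $\widehat H^0(S_p,E(F^{\otimes p}))$. The category $\PP$ is ordinary, as one sees by taking for $E$ the weight space functors.

\begin{Remark}
For $p=2$ condition 2 always holds. For odd $p$ it is enough to check condition 2 on simple objects, and condition 1 follows. Indeed, if $F$ is an extension of $F''$ by $F'$, then $E(F^{\otimes p})$ is filtered by $E(F'^{\otimes p})$, $E(F''^{\otimes p})$ and projective modules. This filtration splits because $H^1(S_p,\kk)=0$.
\end{Remark}

\subsection{Evaluation of polynomial functors}
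We show next that the condition on $S_p$ controls all symmetric groups. The representations of $S_d$ arising from rigid categories are studied in \cite{CouInd}, and the universal property of $\PP$ in \cite{TouUniv}.

\begin{Proposition}\label{prop:eval}
Let $\CCC$ be ordinary and $X\in\CCC$. For every exact linear $E:\CCC\to\Vect$, the representation $E(X^{\otimes d})$ is a Young module. There is an exact symmetric monoidal functor $\Phi_X:\PP\to\CCC$ with $\Phi_X(I)=X$.
\end{Proposition}

\begin{proof}
The assignment $\Gamma^\lambda\mapsto\Hom_{S_d}(M^\lambda,X^{\otimes d})$ is a symmetric monoidal functor. Let $\Phi=\Phi_X$ be its right exact extension to $\PP$. Put $M=E(X^{\otimes d})$. Then $E\Phi(\Gamma^\lambda)=\Hom_{S_d}(M^\lambda,M)$. If $M$ is a Young module, this shows that $E\Phi$ is represented on $\PP_d$ by a projective object. As $E$ can be chosen faithful, the first assertion in degree $d$ implies that $\Phi$ is exact on $\PP_d$.

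We prove the first assertion by induction on $d\geq2$. In each bidegree the biexact functor $E(F\otimes G)$ is a sum of functors $E'(F)\otimes E''(G)$ with $E',E''$ exact. So the restriction of $M$ to $S_i\times S_{d-i}$, $0<i<d$, is a sum of external products of Young modules. Hence any summand of $M$ which is projective relative to an intransitive subgroup is a Young module. This finishes the proof unless $d$ is a power of $p$. In that case write $d=pq$ and $K=S_q\wr S_p$.

Let $R$ be a finite dimensional algebra whose module category is $\PP_q$. By induction $E(\Phi F_1\otimes\dots\otimes\Phi F_p)$ is exact in each $F_i\in\PP_q$. So it equals $\Hom(N,F_1\boxtimes\dots\boxtimes F_p)$ for a projective $R^{\otimes p}$-module $N$. The symmetry makes $N$ a module over $R\wr S_p$. For modules over this algebra, $\Hom$ will mean the $S_p$-module of $R^{\otimes p}$-linear maps. The functor
\[
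F\mapsto\widehat H^0(S_p,\Hom(N,F^{\boxtimes p}))=E(\Fr\Phi F)
\]
is exact and semilinear, so it is the Frobenius twist of $\Hom_R(Q,F)$ for a projective $Q$. Represent the class corresponding to $\Id_Q$ by an equivariant map $f:N\to Q^{\boxtimes p}$. By naturality
\[
f^*:\Hom_R(Q,F)^{\otimes p}\to\Hom(N,F^{\boxtimes p})
\]
is bijective on $\widehat H^0$. Both sides are sums of trivial and projective modules, so $f^*$ is an isomorphism in the stable category of $\kk S_p$.

Complete $f$ to an exact sequence $0\to Z\to N\oplus N'\to Q^{\boxtimes p}\to0$ with $N'$ projective over $R\wr S_p$. It splits over $R^{\otimes p}$. Hence $Z$ is projective over $R^{\otimes p}$, and $\Hom(Z,F^{\boxtimes p})$ is a projective $\kk S_p$-module for every $F$. A simple module $L$ over $R\wr C_p$ is either of the form $F^{\boxtimes p}$ or induced from $R^{\otimes p}$. In both cases
\[
\Ext^1_{R\wr C_p}(Z,L)=H^1(C_p,\Hom(Z,L))=0 .
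\]
So $Z$ is projective over $R\wr C_p$, and therefore over $R\wr S_p$. It follows that $H^1(S_p,\Hom(Q^{\boxtimes p},Z))=0$. Thus the sequence splits, and $N$ is a summand of $Q^{\boxtimes p}\oplus Z$.

Apply $\Hom(-,(I^{\otimes q})^{\boxtimes p})$. We find that $M|_K$ is a summand of $\kk[\Omega^p]\oplus M'$, where $M'$ is induced from $S_q^p$ and $\Omega$ is an $S_q$-set whose stabilizers are Young subgroups. If the stabilizer of $(\omega_1,\dots,\omega_p)$ in $K$ is transitive on $d$ letters, then the $\omega_i$ are equal and fixed by $S_q$, so the stabilizer is $K$. Hence each indecomposable summand of $M|_K$ is trivial or projective relative to an intransitive subgroup.

Let $M_0$ be an indecomposable summand of $M$ which is not projective relative to an intransitive subgroup. The index of $K$ is prime to $p$, so $M_0|_K$ must have a trivial summand. Since $K$ contains the normalizer of a Sylow $p$-subgroup of $S_d$ (see \cite[\S1.1]{CouTann}), the Green correspondence gives $M_0=\kk$. This is a Young module.
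\end{proof}

Let $\overline S(F)$ be the quotient of $S(F)$ by the ideal generated by $\Fr F$. For rigid categories the filtration in the next proof is part of \cite[Theorem C]{CouTann}.

\begin{Corollary}\label{cor:flat}
Let $\CCC$ be ordinary and let $F$ be homogeneous of positive degree.
\begin{enumerate}
\item Let $R=S(F')$ for a subobject $F'\subset F$, or let $R=S(\Fr F)$. For any morphism of graded commutative algebras $R\to A$, the map $A\to A\otimes_RS(F)$ is a monomorphism.
\item The coproduct $\overline S^dF\to F\otimes\overline S^{d-1}F$ is a monomorphism for $d\geq1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part 2 holds for vector spaces, and we apply $\Phi_F$. For part 1, the bar resolution shows that $A\otimes_R-$ preserves a short exact sequence whose last term is a free module $R\otimes G$. So it suffices to show that the filtration of $S(F)$ by the submodules $R\cdot S^{\le i}F$ starts with $R$ and has free quotients. For $R=S(\Fr F)$ this again follows from the case of vector spaces.

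For $R=S(F')$ put $F''=F/F'$. The $i$-th quotient is a quotient of $R\otimes S^iF''$. It is therefore enough to prove $[S^dF]=[S^d(F'\oplus F'')]$ in $K(\CCC)$. As this ring is torsion free, it suffices to see that $\Phi_F$ and $\Phi_{F'\oplus F''}$ agree on the power sums $\psi_j\in\Lambda$. For $j$ prime to $p$, the image of $\psi_j$ is the sum of the classes of the eigenspaces of a $j$-cycle on $F^{\otimes j}$, weighted by complex lifts of the eigenvalues. These classes depend only on $F'\oplus F''$. The general case follows from $\Phi_F(\psi_{pj})=\Fr\Phi_F(\psi_j)$, where the exact functor $\Fr$ acts on $K(\CCC)$.
\end{proof}

\begin{Example}\label{ex:wild}
Let $U$ be a $\kk S_n$-module which is projective on every proper Young subgroup, and let $X$ be the trivial representation of $S_1$. The subcategory of $\bigoplus_d\Rep(S_d)$ generated by $X$ and $U$ under induction products, sums and summands is stable under $\Delta$. By Remark~\ref{rem:inj} it defines an SSH category, in which $U$ is injective and $\Hom(X^{\otimes n},U)=U$. This category is not ordinary unless $U$ is a Young module. For odd $p$ one can take the sign representation of $S_p$. For $p=2$ one can induce to $S_4$ a two-dimensional representation of the normal Klein subgroup which is free over each subgroup of order $2$.
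\end{Example}

\section{Exponential algebras}

\subsection{Definition and basic properties}
By an \emph{algebra} in $\CCC$ we mean a sequence $A=(A_n)$ with $A_n\in\CCC_n$ and $A_0=\one$, equipped with a unital, commutative and associative graded multiplication.

\begin{Definition}
An algebra $A$ is \emph{exponential} if the morphism of algebras $A\boxtimes A\to\Delta A$ adjoint to the multiplication is invertible. Equivalently,
\[
\Hom(F,A)\otimes\Hom(G,A)\to\Hom(F\otimes G,A)
\]
is bijective for all $F,G$.
\end{Definition}

\begin{Lemma}\label{lem:exp}
\begin{enumerate}
\item $S(X)$ is exponential for primitive $X$. Tensor products and pushouts of exponential algebras are exponential.
\item If $A$ is exponential and $0\to A_s\to E\to X\to0$ is exact with $X$ primitive, then $A\otimes_{S(A_s)}S(E)$ is exponential.
\item An exponential algebra defined only in degrees $\le n$ extends to an exponential algebra.
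\item The tensor product is a biproduct in the category of exponential algebras.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both $A\mapsto\Delta A$ and $A\mapsto A\boxtimes A$ preserve pushouts of algebras. They send $S(F)$ to $S(\Delta F)$ and $S(F\boxtimes\one\oplus\one\boxtimes F)$ respectively. This gives part 1. It also gives part 2, because $\Delta E$ is the pushout of $\Delta A_s$ and $E\boxtimes\one\oplus\one\boxtimes E$ over $A_s\boxtimes\one\oplus\one\boxtimes A_s$.

For part 3 take the algebra $A$ presented by the given generators and relations in degrees $\le n$. Then $A\boxtimes A$ and $\Delta A$ are both presented in total degrees $\le n$, and they agree in those degrees.

The tensor product is always a coproduct. If $A$ is exponential, Lemma~\ref{lem:counit} gives
\[
\Alg(A,B\otimes B')=\Alg(A\boxtimes A,B\boxtimes B')=\Alg(A,B)\times\Alg(A,B').
\]
This bijection is composition with the two augmentations, which proves part 4.
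\end{proof}

By part 4 an exponential algebra is canonically a bicommutative Hopf algebra, and algebra morphisms between exponential algebras are Hopf morphisms. The coproduct $\delta$ is the unit $A\to m\Delta A$. Consequently we have an exact sequence
\begin{equation}\label{eq:prim}
0\to\pr A_n\to A_n\xrightarrow{\ \delta\ }\bigoplus_{0<i<n}A_i\otimes A_{n-i}.
\end{equation}

\subsection{Truncated fibre functors}

\begin{Definition}
An exponential algebra $A$ is \emph{$n$-typical} if for $1\le i\le n$ the object $A_i$ is injective, and $\pr A_i=0$ unless $n/i\in\{1,p,p^2,\dots\}$.
\end{Definition}

For such $A$ the contravariant functor $\Hom(-,A)$ is symmetric monoidal, and exact in degrees $\le n$. In $\PP$ the algebra $S(I)$ is $p^r$-typical for every $r$.

\begin{Theorem}\label{th:typical}
Let $\CCC$ be ordinary and let $Y$ be a simple primitive object of degree $n$. There is an $n$-typical algebra $A$ such that $\pr A_n$ has socle $Y$.
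\end{Theorem}

\begin{proof}
We build $A$ by adjoining splittings, as in Deligne's construction \cite{Del}, and also $p$-th roots. For a primitive $X$ and $f:X\to A$, denote by $f^{[p]}$ the composite $\Fr X\to S^pX\to A$. The operation $f\mapsto f^{[p]}$ is additive, semilinear and natural.

A \emph{pointed} algebra is an exponential algebra $A$ with an embedding $Y\subset A_n$, for example $S(Y)$. Call it \emph{tight} if every simple primitive subobject $X\neq Y$ of degree $\le n$ satisfies $p\deg X\le n$, and the inclusion of $X$ has nonzero $p$-th power.

\medskip\noindent\emph{Step 1. Every pointed algebra has a tight pointed quotient.}

Let $X$ violate the condition. The algebra $A'=A\otimes_{S(X)}\one$ is exponential, and has smaller length in degrees $\le n$. So it suffices to show that $\pi:A\to A'$ does not kill $Y$. We use an argument of Milnor and Moore \cite{MM}.

Let $B$ be the image of $S(X)$ in $A$. Put $G_i=B\cdot A_{\le i}$ and $\rho=(\Id\otimes\pi)\delta$. The map $\rho$ is $B$-linear and sends $G_i$ into $A\otimes A'_{\le i}$. Multiplication and $\rho$ induce maps
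\[
B\otimes A'_i\twoheadrightarrow G_i/G_{i-1}\to A\otimes A'_i
\]
whose composite is the inclusion. So the second map is a monomorphism. If $\pi(Y)=0$, then $\rho(Y)\subset A\otimes\one$, and descending on $i$ we get $Y\subset G_0=B$.

By the choice of $X$, in degrees $\le n$ the algebra $B$ is a quotient of $\overline S(X)$. Corollary~\ref{cor:flat}(2) and induction on $d$ show that, in these degrees, $\overline S^dX$ embeds in $A$ and for $d\ge2$ meets $\pr A$ trivially. So $Y=X$, a contradiction.

\medskip\noindent\emph{Step 2. Tight algebras have bounded length in degrees $\le n$.}

Let $A$ be tight and let $X$ be simple primitive of degree $\le n$. If $p\deg X>n$, every nonzero map $X\to A$ has image $Y$. Otherwise $f\mapsto f^{[p]}$ is injective, so $\dim\Hom(X,A)$ is at most the sum of the $\dim\Hom(X',A)$ over the composition factors $X'$ of $\Fr X$. By descending induction on the degree, $\dim\Hom(X,A)$ is bounded independently of $A$, and it vanishes unless $n/\deg X$ is a power of $p$. Every simple object is a quotient of a tensor product of simple primitive objects, and $\Hom(-,A)$ is monoidal. So the socle of $A_{\le n}$ is bounded, and hence so is its length.

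\medskip From now on let $A$ be tight, with $A_{\le n}$ of maximal length.

\medskip\noindent\emph{Step 3. An embedding $A\to B$ of exponential algebras has a retraction in degrees $\le n$.}

Let $B'$ be a tight pointed quotient of $B$. Suppose that $A\to B'$ has a kernel in degrees $\le n$. Its lowest nonzero component is primitive, because both algebras are exponential. Choose a simple primitive $X$ in the kernel, of maximal degree $\le n$. Then $X\ne Y$. By tightness the image of $\Fr X$ is a nonzero primitive subobject of the kernel, of larger degree $\le n$. This is a contradiction. By maximality $A\to B'$ is now an isomorphism in degrees $\le n$, which gives a multiplicative retraction.

\medskip\noindent\emph{Step 4. For primitive $X$ of degree $s\le n$ we have $\Ext^1(X,A_s)=0$. If $ps\le n$, then $f\mapsto f^{[p]}$ is a bijection $\Hom(X,A)\to\Hom(\Fr X,A)$.}

Given an extension $E$ of $X$ by $A_s$, take $B=A\otimes_{S(A_s)}S(E)$. Given $g:\Fr X\to A$, take $B=A\otimes_{S(\Fr X)}S(X)$. In both cases $B$ is exponential by Lemma~\ref{lem:exp} and contains $A$ by Corollary~\ref{cor:flat}. The retraction splits $E$ in the first case, and gives $f$ with $f^{[p]}=g$ in the second. Injectivity of $f\mapsto f^{[p]}$ holds for simple $X$ by tightness. It follows for all $X$ by induction on the length, since $\Fr$ is exact.

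\medskip\noindent\emph{Step 5. For simple primitive $X$, the functor $\Hom(\Phi_X-,A)$ is exact on $\PP_d$ when $d\deg X\le n$.}

Put $U=\Hom(X,A)$. The algebra map $S(U\otimes X)\to A$ gives a monoidal transformation
\[
\theta_F:\Hom_\PP(F,S(U\otimes I))\to\Hom_\CCC(\Phi_XF,A).
\]
Since $S^d(U\otimes I)$ is injective, it suffices to show that $\theta$ is invertible. This is clear for $d=1$, and we use induction on $d$. The target is left exact in $F$, so on $\PP_d$ the map $\theta$ is represented by a morphism $u:S^d(U\otimes I)\to J$. By induction $\theta$ is invertible on products. So $\bD u$ is invertible, and $u$ has primitive kernel and cokernel.

We are done unless $d=p^r$. Then $\theta$ is invertible on $I^{(r)}$, because it commutes with $p$-th powers, and these are bijective on both sides by Step~4. Hence $u$ is a monomorphism, and it splits. Its cokernel is a primitive summand receiving no map from $I^{(r)}$, so it is zero.

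\medskip\noindent\emph{Step 6. $A_s$ is injective for $s\le n$.}

By induction on $s$, for a product of degree $s$ we have
\[
\Ext^1(F\otimes G,A_s)=\Ext^1(F\boxtimes G,A\boxtimes A)=0 .
\]
By Theorem~\ref{th:steinberg} and Step 4, the only simple objects left to consider are $L=D^\lambda(X)=\Phi_XD^\lambda(I)$ with $d=|\lambda|\geq2$. Apply Step 5 to the surjection $I^{\otimes d}\to D^\lambda(I)$ and its kernel. It shows that $\Ext^1(L,A_s)$ embeds in $\Ext^1(X^{\otimes d},A_s)=0$.

Together with the vanishing in Step 2 this shows that $A$ is $n$-typical. The socle of $\pr A_n$ is $Y$ by tightness.
\end{proof}

\section{A categorical Dieudonn\'e theory}

\subsection{The statement}

\begin{Definition}
A \emph{Dieudonn\'e category} $\DDD$ consists of:
\begin{itemize}
\item additive, idempotent complete, $W$-linear categories $\DDD_n$ for $n\ge1$, each with finitely many indecomposables and with Hom modules of finite length;
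\item $\sigma^{-1}$-linear functors $\sV:\DDD_{pn}\to\DDD_n$;
\item $\sigma$-linear maps $\sF:\DDD_n(\sV a,\sV b)\to\DDD_{pn}(a,b)$.
\end{itemize}
We require
\[
\sF\sV=p,\qquad\sV\sF=p,\qquad\sF(\sV x\circ y\circ\sV z)=x\circ\sF y\circ z .
\]
By convention $\DDD_{n/p}=0$ if $p\nmid n$, so that $p=0$ in such $\DDD_n$. An equivalence is a sequence of $W$-linear equivalences, together with isomorphisms intertwining the functors $\sV$, which is compatible with $\sF$.
\end{Definition}

The image of $\sF$ is an ideal of $\DDD_n$. It is nilpotent, since $\sF x\circ\sF y=p\,\sF(x\circ y)$. Denote the quotient by $\overline\DDD_n$.

\begin{Theorem}\label{th:main}
The constructions $\CCC\mapsto\DDD(\CCC)$ and $\DDD\mapsto\Pol(\DDD)$ given below are mutually inverse bijections between equivalence classes of ordinary SSH categories and equivalence classes of Dieudonn\'e categories. Under these bijections $\overline\DDD_n$ is the category of injective objects of $\Prim_n$.
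\end{Theorem}

\begin{Example}
Let $R$ be a $W$-algebra of finite length. Let $\DDD_{p^r}$ be the category of finitely generated projective $R/p^{r+1}$-modules, with $W$ acting through $\sigma^{-r}$, and let the other $\DDD_n$ be zero. Take reduction for $\sV$ and multiplication by $p$ for $\sF$. By the theorem, the $\kk$-linear SSH category $\Pol(\DDD)$ determines $R$ up to Morita equivalence.
\end{Example}

\subsection{Constructions}
We use curves, pairings and the Dieudonn\'e functor $D$ as described in Appendix~\ref{app}.

\subsubsection{From SSH categories to Dieudonn\'e categories}
Let $\CCC$ be ordinary. For exponential algebras $A,B$ put
\[
H(A,B)=\bigoplus_nH_n,\qquad H_n=\Hom(A_n,B_n).
\]
The maps $H_{i+j}\to\Hom(A_i\otimes A_j,B)=H_i\otimes H_j$ make this a cocommutative coalgebra. Its points with values in a commutative $\kk$-algebra $R$ are the algebra morphisms $A\to B$ with coefficients in $R$. Its $n$-curves are the algebra morphisms defined in degrees $\le n$. The proof of Lemma~\ref{lem:exp}(4) is valid with coefficients in $R$. So $H(A,B)$ is a bicommutative Hopf algebra under convolution, composition is a pairing, and
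\begin{equation}\label{eq:matrices}
H\Big(\bigotimes_iA^i,\bigotimes_jB^j\Big)=\bigotimes_{i,j}H(A^i,B^j),
\end{equation}
with composition given on points by matrix multiplication.

\begin{Lemma}\label{lem:type}
If $A$ or $B$ is $n$-typical, $s\le n$, and $n/s$ is not a power of $p$, then $D_sH(A,B)=0$.
\end{Lemma}

\begin{proof}
Let $B$ be $n$-typical and let $s$ be a minimal counterexample. Then $\sV$ vanishes on $D_s$, so an element of $D_s$ is an $s$-curve $(1,0,\dots,0,h_s)$. The map $h_s:A_s\to B_s$ vanishes on the image of $m\bD A_s$. So its image is primitive, and hence zero. If $A$ is $n$-typical, then $D_sH(A,B)$ is a unital module over $D_sH(A,A)=0$.
\end{proof}

Let $\DDD_n(\CCC)$ be the category of $n$-typical algebras, with morphisms
\[
\Cur_nH(A,B)=D_nH(A,B).
\]
A $pn$-typical algebra is $n$-typical, and this defines $\sV$ on objects. On morphisms $\sV$ and $\sF$ are the operators of the Dieudonn\'e module.

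\begin{Proposition}\label{prop:DC}
$\DDD(\CCC)$ is a Dieudonn\'e category. The functor $A\mapsto\pr A_n$ is an equivalence from $\overline\DDD_n(\CCC)$ to the injective objects of $\Prim_n$.
\end{Proposition}

\begin{proof}
The relations hold by Lemma~\ref{lem:pairing}. The direct sum in $\DDD_n(\CCC)$ is the tensor product. The image of an idempotent is an exponential algebra in degrees $\le n$, so idempotents split by Lemma~\ref{lem:exp}(3).

The morphisms of $\overline\DDD_n(\CCC)$ are the indecomposables of $H(A,B)$ in degree $n$. Applying the exact functor $\Hom(-,B_n)$ to \eqref{eq:prim} identifies them with $\Hom(\pr A_n,\pr B_n)$. The object $\pr A_n$ is injective in $\Prim_n$, and by Theorem~\ref{th:typical} every indecomposable injective occurs. The finiteness conditions follow, because the image of $\sF$ is nilpotent and, by induction on $n$, of finite length.
\end{proof}

\subsubsection{Categories of matrices}
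A \emph{Hopf system} $H$ consists of a set of objects $a$ with levels $|a|\ge1$, Hopf algebras $H(a,b)$ of finite dimension in each degree, and associative pairings $H(b,c)\times H(a,b)\to H(a,c)$. We also ask for an $|a|$-curve $(1_{a,i})$ in $H(a,a)$ such that $1_{a,i}$ is a two-sided unit for the pairings in degree $i$.

We attach to $H$ a category $\AAA(H)$. Its objects are the words
\[
\mathbf a^{(\mathbf n)}=a_1^{(n_1)}\cdots a_r^{(n_r)},\qquad0\le n_i\le|a_i|,
\]
and such a word has degree $\sum n_i$. Put
\begin{equation}\label{eq:hom}
\Hom(\mathbf a^{(\mathbf n)},\mathbf b^{(\mathbf l)})=\bigoplus_{(n_{ij})}\ \bigotimes_{i,j}H_{n_{ij}}(a_i,b_j),
\end{equation}
where the sum runs over matrices of non-negative integers with row sums $\mathbf n$ and column sums $\mathbf l$. The points of $\bigotimes H(a_i,b_j)$ are matrices, and composition is induced by matrix multiplication. Explicitly, one applies iterated coproducts to all the factors, pairs the pieces from $H(b_j,c_k)$ and $H(a_i,b_j)$, and multiplies over $j$. Associativity holds because it holds on points.

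The tensor product is concatenation of words and block sum of matrices. The identities and the symmetry are given by diagonal and permutation matrices with entries $1_{a_i,n_i}$. All of this involves $H(a,b)$ only in degrees $\le\min(|a|,|b|)$.

\begin{Lemma}\label{lem:matrix}
The multiplication of the additive envelope of $\AAA(H)$ has a two-sided adjoint satisfying the Hopf axiom, namely
\begin{equation}\label{eq:delta}
\Delta\,\mathbf a^{(\mathbf n)}=\bigoplus_{\mathbf n'+\mathbf n''=\mathbf n}\mathbf a^{(\mathbf n')}\boxtimes\mathbf a^{(\mathbf n'')}.
\end{equation}
\end{Lemma}

\begin{proof}
Define $\Delta$ on morphisms by the coproduct of $\bigotimes H(a_i,b_j)$. It is a strong symmetric monoidal functor, because composition and block sum are coalgebra maps and the units form curves. Cutting the matrices in \eqref{eq:hom} into two blocks of rows, or of columns, gives
\[
\Hom(y\otimes z,x)=\Hom(y\boxtimes z,\Delta x),\qquad\Hom(x,y\otimes z)=\Hom(\Delta x,y\boxtimes z).
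\]
These identifications are natural by the rule for multiplying block matrices. The counit $m\Delta\to\Id$ is given by two stacked identity matrices, so it is monoidal. Therefore the invertible monoidal structure of $\Delta$ is the canonical one.
\end{proof}

\subsubsection{From Dieudonn\'e categories to SSH categories}
Let $\DDD$ be a Dieudonn\'e category. Give the objects of $\DDD_n$ level $n$. For two objects $a,b$ we define a Dieudonn\'e module $M(a,b)$. It is zero unless $|a|/|b|\in p^{\mathbb Z}$. In that case let $l=\min(|a|,|b|)$ and put
\[
M_s(a,b)=\DDD_s(a_s,b_s)\quad\text{for }s=l/p^j,\qquad M_{lp^j}(a,b)=\sF^jM_l(a,b).
\]
Here $a_s$ is the image of $a$ in $\DDD_s$ under a power of $\sV$. The module $\sF^jM_l$ is a formal copy of $M_l$, with $\sV\sF^jx=p\,\sF^{j-1}x$. The other components are zero.

We define the composition $M(b,c)\times M(a,b)\to M(a,c)$. Let $t$ be the least of the three levels. In degrees $\le t$ we use the composition of $\DDD$. In degree $tp^j$ at least one of the two modules consists of formal elements $\sF^jx$ with $\deg x=t$, and we put accordingly
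\[
\sF^jx\circ y=\sF^j(x\circ\sV^jy)\qquad\text{or}\qquad y\circ\sF^jx=\sF^j(\sV^jy\circ x).
\]
When both rules apply they agree, since both give $\sF^jx\circ\sF^jx'=p^j\sF^j(x\circ x')$. The relations \eqref{eq:pairing} follow from $\sV\sF=p$. Composition is associative in degrees up to the least of the four levels. In higher degrees one of the three factors is a power of $\sF$ applied to an element of that least degree, and \eqref{eq:pairing} reduces associativity to the previous case.

By Lemma~\ref{lem:pairing} we obtain a Hopf system $H_\DDD$ with $DH_\DDD(a,b)=M(a,b)$. The unit curves are the identity morphisms. The associativity and unit laws hold because they hold on curves. In $\AAA(H_\DDD)$ the matrices of inclusions, projections and identities give isomorphisms
\begin{equation}\label{eq:reduce}
(a\oplus b)^{(n)}\cong\bigoplus_{i+j=n}a^{(i)}b^{(j)},\qquad a^{(i)}\cong(\sV a)^{(i)}\quad(0<i\le|a|/p),
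\end{equation}
where the last object is zero if $p\nmid|a|$. So the additive idempotent completion of $\AAA(H_\DDD)$ has finitely many indecomposables in each degree. By Lemma~\ref{lem:matrix} and Remark~\ref{rem:inj} it is the category of injectives of an SSH category, which we denote $\Pol(\DDD)$.

An equivalence of Dieudonn\'e categories identifies the modules $M(a,b)$ and their compositions, and isomorphic objects give isomorphic words. So it induces an equivalence of SSH categories.

\subsection{Proof of Theorem~\ref{th:main}}

\noindent\emph{$\Pol(\DDD)$ is ordinary.} In each degree an exact functor to $\Vect$ is a summand of a sum of functors $\Hom(-,\mathbf a^{(\mathbf n)})^*$. Consider the multigraded space
\[
\omega(F)=\bigoplus_{\mathbf l\le\mathbf n}\Hom(F,\mathbf a^{(\mathbf l)})^*,
\]
which is exact in $F$. By \eqref{eq:delta}, the $S_p$-module $\Hom(F^{\otimes p},\mathbf a^{(\mathbf n)})^*$ is the component of multidegree $\mathbf n$ in $\omega(F)^{\otimes p}$. This is a permutation module whose stabilizers are $S_p$ or have order prime to $p$. So it is the sum of a trivial and a projective module. Its $\widehat H^0$ is the Frobenius twist of $\omega(F)_{\mathbf n/p}$, or zero if $p\nmid\mathbf n$. This is exact in $F$.

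\medskip\noindent\emph{$\Pol(\DDD(\CCC))\simeq\CCC$.} The typical algebras of $\CCC$ and the Hopf algebras $H(A,B)$ form a Hopf system $H$. By \eqref{eq:matrices}, sending a word to $A^1_{n_1}\otimes\dots\otimes A^r_{n_r}$ is a fully faithful symmetric monoidal functor from $\AAA(H)$ to the injectives of $\CCC$. Every simple object embeds in a tensor product of simple primitive objects, and hence by Theorem~\ref{th:typical} in the image of a word. So the completion of $\AAA(H)$ is the category of injectives of $\CCC$.

It remains to compare $H$ with $H_{\DDD(\CCC)}$. By Lemma~\ref{lem:type}, $M(A,B)$ and $DH(A,B)$ agree in degrees $\le l=\min(|A|,|B|)$. As $M(A,B)$ is freely generated by $\sF$ above degree $l$, this identification extends to a morphism $M(A,B)\to DH(A,B)$. These morphisms respect composition by \eqref{eq:pairing}. Their kernels and cokernels vanish in degrees $\le l$, so the corresponding Hopf maps are bijective in these degrees. Hence $\AAA(H_{\DDD(\CCC)})\simeq\AAA(H)$.

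\medskip\noindent\emph{$\DDD(\Pol(\DDD))\simeq\DDD$.} Let $a\in\DDD_n$. By \eqref{eq:delta} the injective objects $(a^{(i)})_{i\le n}$ form an exponential algebra in degrees $\le n$. Extend it by Lemma~\ref{lem:exp}(3). If $n/i$ is not a power of $p$, then $H_\DDD(a,a)$ has no indecomposables in degree $i$. So the identity of $a^{(i)}$ factors through a sum of products, and $\pr a^{(i)}=0$. Thus the algebra is $n$-typical.

By \eqref{eq:hom} the Hopf algebra of morphisms between two such algebras agrees with $H_\DDD(a,b)$ in degrees $\le n$. We obtain fully faithful functors $\DDD_n\to\DDD_n(\Pol(\DDD))$ compatible with $\sV$ and $\sF$.

An indecomposable injective of $\Prim_n$ is a summand of $\pr x$ for some word $x$. This word is not a product, so $x\cong a^{(n)}$ with $|a|/n$ a power of $p$. By \eqref{eq:reduce} we may assume $|a|=n$. Idempotents and isomorphisms lift modulo the nilpotent image of $\sF$, so Proposition~\ref{prop:DC} shows that our functors are essentially surjective. The same proposition gives the last assertion of the theorem. \qed

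\section{Zelevinsky's decomposition theorem in characteristic \texorpdfstring{$p$}{p}}\label{sec:zel}

\subsection{The factors}
Let $\varepsilon=\varepsilon_1\varepsilon_2\ldots$ be a word in $\{0,1\}$ of length $N$, where $0\le N\le\infty$. For finite $r\le N$ put $\ell_r=1+\varepsilon_1+\dots+\varepsilon_r$. Let $\DDD^\varepsilon_{p^r}$ be the category of matrices over $W/p^{\ell_r}$, and let the other $\DDD^\varepsilon_n$ be zero. With $\sV=\sigma^{-1}$ and $\sF=p\sigma$ this is a Dieudonn\'e category. Define
\[
\PP_\varepsilon=\Pol(\DDD^\varepsilon).
\]

For the empty word, \eqref{eq:hom} gives the group algebras $\kk S_n$, so $\PP_\varepsilon=\bigoplus_n\Rep(S_n)$. In $\PP$ the algebra $S(I)$ generates $\DDD_{p^r}(\PP)$, and its endomorphism ring is $\kk$. So $\PP\simeq\PP_{000\ldots}$. We write $\CCC[d]$ for $\CCC$ with all degrees multiplied by $d$. This regrading does not change the exponential algebras, and it moves $\DDD_n(\CCC)$ to degree $dn$.

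\subsection{The decomposition}

\begin{Theorem}\label{th:zel}
Let $\CCC$ be an ordinary SSH category. Suppose that its primitive objects are semisimple and that $\Fr$ is full on them. Then
\[
\CCC\simeq\mathop{\boxtimes}_X\ \PP_{\varepsilon(X)}[\deg X],
\]
where $X$ runs over the simple primitive objects which are not $\Fr$ of a primitive object. The family of pairs $(\deg X,\varepsilon(X))$ is determined by $\CCC$. Moreover the following are equivalent:
\begin{enumerate}
\item every factor is a regraded copy of $\PP$;
\item every $\CCC_n$ has finite global dimension;
\item the Cartan matrix of every $\CCC_n$ is invertible over $\mathbb Z$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By fullness, $\Fr$ takes a simple primitive object to a simple object or to zero, and the nonzero images of non-isomorphic simple objects are non-isomorphic. So the simple primitive objects fall into chains $X,\Fr X,\Fr^2X,\dots$.

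Let $a_Y$ be the indecomposable object of $\DDD(\CCC)$ corresponding to a simple primitive $Y$. For a $pn$-typical algebra $A$, the functor $\Hom(-,A)$ is exact and symmetric monoidal in degrees $\le pn$. Hence $\dim\Hom(X,A)=\dim\Hom(\Fr X,A)$ for $X\in\Prim_n$. It follows that $\sV a_Y\cong a_X$ if $Y=\Fr X$, and $\sV a_Y=0$ if $Y$ begins a chain.

Each $\overline\DDD_n$ is semisimple. So for $Y\not\cong Y'$ all morphisms $a_Y\to a_{Y'}$ lie in the image of $\sF$, and they vanish by induction on the degree. Similarly $\End(a_Y)=W\cdot1+\sF\End(\sV a_Y)$. Since $\sF(1)=p$, induction gives $\End(a_Y)=W/p^{\ell(Y)}$, with $\ell(Y)=1$ at the beginning of a chain. If $Y=\Fr X$, then $\sV$ maps $\End(a_Y)$ onto $\End(a_X)$, and $\sF$ maps $\End(a_X)$ onto $p\End(a_Y)$. So $\ell(Y)-\ell(X)\in\{0,1\}$.

Thus $\DDD(\CCC)$ is in a unique way a direct sum of regraded categories $\DDD^\varepsilon$. The Hopf algebras between objects of different summands are trivial, so by \eqref{eq:hom} $\Pol$ takes this direct sum to a Deligne product. Theorem~\ref{th:main} gives the decomposition and its uniqueness.

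The implications $1\Rightarrow2\Rightarrow3$ are standard. Each graded piece of a factor is a direct factor of some $\CCC_n$. So for $3\Rightarrow1$ it suffices to treat $\PP_\varepsilon$ with $\varepsilon\ne000\ldots$. Let $r\geq1$ be the first place where $\varepsilon_r$ is undefined or equal to $1$. We compute the Cartan determinant in degree $n=p^r$.

In $\PP_n$ the classes $[S^\lambda]=h_\lambda$ form a basis of the Grothendieck group of injectives. Their Gram matrix $G=(\langle h_\lambda,h_\mu\rangle)$ has determinant $1$. Its inverse is the Gram matrix of the monomial symmetric functions. So the minor of $G$ obtained by deleting the row and column $(n)$ equals $\langle\psi_n,\psi_n\rangle=n$. The object $S^n$ is the injective hull of $I^{(r)}$ and is not a summand of a product. Hence the $h_\lambda$ with $\lambda\neq(n)$ form a basis of the span of the other indecomposable injectives.

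The Hopf systems of $\PP_\varepsilon$ and $\PP$ agree on objects of level $<n$. For $i<n$ the object $S^i$ is a summand of a tensor product of objects $S^{p^j}$ with $j<r$. If $\varepsilon_r$ is undefined, it follows that the injectives of degree $n$ are the summands of sums of the $S^\lambda$ with $\lambda\ne(n)$. The Cartan determinant is then $n$.

If $\varepsilon_r=1$, there is one more generator $a^{(n)}$, where $a\in\DDD^\varepsilon_n$ has rank one. It contains the one new indecomposable injective exactly once. By \eqref{eq:hilbert} we have $\dim H_i(a,a)=1$ for $i<n$ and $\dim H_n(a,a)=2$. By \eqref{eq:hom} the Gram matrix is $G$ with its diagonal entry at $(n)$ increased by $1$. The Cartan determinant is then $n+1$. In neither case is it a unit.
\end{proof}

\begin{Corollary}
There are continuum many inequivalent SSH categories whose Grothendieck ring, with its basis of simple objects, is isomorphic to that of $\PP$.
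\end{Corollary}

\begin{proof}
Let $\varepsilon$ be infinite and let $X$ be the simple object of degree $1$ in $\PP_\varepsilon$. The simple primitive objects are the $\Fr^rX=\Phi_XI^{(r)}$. By Theorem~\ref{th:steinberg} the exact monoidal functor $\Phi_X:\PP\to\PP_\varepsilon$ is bijective on simple objects. The categories $\PP_\varepsilon$ are pairwise inequivalent by Theorem~\ref{th:main}.
\end{proof}

\appendix
\section{Dieudonn\'e modules and pairings}\label{app}

\subsection{Schoeller's theorem}
Hopf algebras over $\kk$ are assumed to be graded, connected, commutative and cocommutative, with no sign rule. A \emph{point} of $H$ with values in a commutative $\kk$-algebra $R$ is a sequence $h_i\in H_i\otimes R$ with $h_0=1$ and $\delta h_i=\sum_jh_j\otimes h_{i-j}$. An \emph{$n$-curve} is such a sequence with $R=\kk$, defined for $i\le n$. The $n$-curves form the group $\Cur_nH=\Hom(\Lambda_n,H)$, where $\Lambda_n=\kk[h_1,\dots,h_n]\subset\kk\otimes\Lambda$.

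A \emph{Dieudonn\'e module} is a sequence of $W$-modules $M_n$, $n\geq1$, with $\sigma$-linear maps $\sF:M_n\to M_{pn}$ and $\sigma^{-1}$-linear maps $\sV:M_{pn}\to M_n$ such that $\sF\sV=\sV\sF=p$. Here $M_{n/p}=0$ if $p\nmid n$. For $n=ep^r$ with $p\nmid e$, let $\mathcal W(n)=\kk[x_0,\dots,x_r]$ be the coordinate ring of the additive group of Witt vectors of length $r+1$, with $\deg x_i=ep^i$.

\begin{Proposition}[Schoeller \cite{Sch}; see also \cite{Goe,TouExp}]
The functor $D_nH=\Hom(\mathcal W(n),H)$ is an equivalence from the abelian category of Hopf algebras to Dieudonn\'e modules. Evaluation at $x_r$ identifies $D_nH/\sF D_{n/p}H$ with the indecomposables of $H$ in degree $n$.
\end{Proposition}

The simple module in degree $s$ corresponds to $\kk[x]/x^p$ with $\deg x=s$. Hilbert series are multiplicative in exact sequences of Hopf algebras \cite{MM}, so
\begin{equation}\label{eq:hilbert}
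\sum_n\dim H_n\,t^n=\prod_s\big(1+t^s+\dots+t^{(p-1)s}\big)^{\operatorname{length}D_sH}.
\end{equation}

The algebra $\Lambda_n$ is the coordinate ring of the scheme $\mathbb W_n$ of big Witt vectors of length $n$. The idempotents of $\mathbb W_n(\kk)$ split it into $p$-typical factors, which gives
\begin{equation}\label{eq:curves}
\Cur_nH=\bigoplus_{n/p<s\le n}D_sH .
\end{equation}
Truncation $\Cur_n\to\Cur_{n-1}$ is $\sV$ on $D_n$ and the identity on the other summands. In particular the $\Lambda_n$ are projective generators, and every Hopf algebra is generated by coefficients of curves.

\subsection{Pairings}
A \emph{pairing} $H\times K\to L$ is a graded coalgebra map $\circ:\bigoplus_nH_n\otimes K_n\to L$ which is distributive in each variable. In the first variable this means $(hh')\circ g=\sum(h\circ g_{(1)})(h'\circ g_{(2)})$, where elements of different degrees pair to zero. A pairing of Dieudonn\'e modules is a sequence of $W$-bilinear maps $M_n\times M'_n\to M''_n$ such that
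\begin{equation}\label{eq:pairing}
\sV(x\circ y)=\sV x\circ\sV y,\qquad\sF(x\circ\sV y)=\sF x\circ y,\qquad\sF(\sV x\circ y)=x\circ\sF y .
\end{equation}
The next lemma is a variant of a theorem of Goerss \cite{Goe}, in which degrees add under the pairing.

\begin{Lemma}\label{lem:pairing}
Pairings $H\times K\to L$ correspond bijectively to pairings $DH\times DK\to DL$, by the formula $(h\circ g)_i=h_i\circ g_i$ on curves.
\end{Lemma}

\begin{proof}
The formula is biadditive. It commutes with truncation and with the homotheties $(h_i)\mapsto(t^ih_i)$. Since $\kk$ is algebraically closed, the homotheties generate $\mathbb W_n(\kk)$ additively. So the formula respects \eqref{eq:curves}, is $W$-bilinear on each summand, and commutes with $\sV$.

Let $u,v$ be the universal curves of $\Lambda_n,\Lambda_l$, where by symmetry we may assume $n\le l$. By distributivity a pairing $\Lambda_n\times\Lambda_l\to L$ is determined by the $n$-curve $u\circ v$. Every $n$-curve occurs, because the internal (Kronecker) product of symmetric functions is a pairing $\Lambda_n\times\Lambda_l\to\Lambda_n$ with $u\circ v=u$. So the relations involving $\sF$ need only be checked for the Kronecker product on $\kk\otimes\Lambda$. There $\sV$ is surjective, and they follow from $\sF\sV=p$.

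The modules $D\Lambda_n$ and $D\Lambda_l$ are generated by the components of $u$ and $v$. By \eqref{eq:pairing}, a pairing on them is also determined by $u\circ v$. This proves the lemma for $H=\Lambda_n$ and $K=\Lambda_l$. Both kinds of pairings take coproducts in either variable to products, and cokernels to kernels. The general case follows by choosing presentations.
\end{proof}

\end{document}
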